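\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}

\title{A short proof of the Da Prato--Debussche inequality for a stochastic
reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of an inequality of Da Prato and Debussche for the
invariant measure of a reaction--diffusion equation with additive, possibly
coloured, noise. The proof consists of one energy estimate and one application
of Girsanov's theorem. It also removes the loss of regularity in the original
statement, and the resulting space of directions is the largest possible.
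\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35K57, 28C20

\section{Introduction and preliminaries}

In \cite{DaDe17} Da Prato and Debussche studied the equation
\begin{equation}\label{spde}
dX(t)=[AX(t)+p(X(t))]\,dt+(-A)^{-\gamma/2}dW(t)
\end{equation}
in $H=L^2(\mathcal O)$. Here $\mathcal O\subset\R^n$ is a bounded regular
domain, $A$ is the Dirichlet Laplacian, $\frac n2-1<\gamma<1$, $p$ is a
decreasing polynomial of odd degree $N>1$, and $W$ is a cylindrical Wiener
process on $(\Omega,\mathcal F,(\mathcal F_t),\P)$. Let $\nu$ be the unique
invariant measure of \eqref{spde}, see \cite{Da04}, and let $|\cdot|_\alpha$ be
the norm of $H_\alpha=D((-A)^{\alpha/2})$. Their main result is that, for
$\delta\in(0,1-\gamma)$ and $q\in(1,\infty)$,
\begin{equation}\label{old}
\int_H\langle D\varphi,h\rangle\,d\nu\le
C\,\|\varphi\|_{L^q(H,\nu)}\,|h|_{1+\gamma+\delta},
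\qquad \varphi\in C^1_b(H),\ h\in H_{1+\gamma+\delta}.
\end{equation}
Inequalities of this kind give the Fomin differentiability of $\nu$ and are
used to construct surface measures, see \cite{DaDe17,DaLuTu16}.

Our purpose is to prove \eqref{old} by a simpler argument, which works for
$\delta=0$ as well.

\begin{Theorem}\label{main}
For every $q\in(1,\infty)$ there is $C_q>0$ such that
\begin{equation}\label{new}
\left|\int_H\langle D\varphi,h\rangle\,d\nu\right|\le
C_q\,\|\varphi\|_{L^q(H,\nu)}\,|h|_{1+\gamma},
\qquad \varphi\in C^1_b(H),\ h\in H_{1+\gamma}.
\end{equation}
\end{Theorem}

Since $|h|_{1+\gamma}\le C|h|_{1+\gamma+\delta}$, this contains \eqref{old}.
The extension to all $\varphi\in L^q(H,\nu)$ is given in Corollary \ref{ibp}.

\begin{Remark}\em
The case $\delta=1-\gamma$ of \eqref{old} goes back to \cite{DaDe15}. The proof
in \cite{DaDe17} starts from a Yosida approximation of \eqref{spde}. It
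combines a commutation identity for the gradient and the transition semigroup,
the Bismut--Elworthy--Li formula, estimates of the derivative of the flow in
negative Sobolev norms, and moments of the space--time supremum of the
solution. It ends with a limit of the approximate invariant measures. None of
these steps is needed here. We add to \eqref{spde} an adapted force which moves
$X(1)$ exactly to $X(1)+h$, and we remove this force by Girsanov's theorem.
\end{Remark}

\begin{Remark}\em
The scheme just described is the shift coupling of F.-Y. Wang \cite{Wa14}, a
variant of the coupling by change of measure of \cite{ArThWa06}. The closest
work is that of S.-Q. Zhang \cite{Zh12}, where the path $u$ in \eqref{u} below
already appears. In \cite{Wa14,Zh12} the difference of the two coupled
processes is deterministic. For \eqref{spde} this would require $p(X+u)-p(X)$
to lie in $H_\gamma$, the range of the noise, whereas for $n\ge2$ even the
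solution of the linear equation does not lie in $H_\gamma$.

We get round this by adding a feedback with coefficient $1/(1-t)$, a device
used for Harnack inequalities in \cite{Wa11}. Our main observation, Lemma
\ref{control}, is that an $L^2(\mathcal O)$ bound for $p(X+u)-p(X)$ is then
enough. The principle that a drift gains regularity when it is compensated with
a delay also underlies the time-shifted Girsanov method
\cite{MaSu05,MaRoSu21,CoHaTo25}. For an approach to logarithmic derivatives
through the Malliavin calculus see \cite{MiPrMa26}.
\end{Remark}

The force is constructed and estimated in Section 2. In Section 3 we prove
Theorem \ref{main}, deduce an integration by parts formula, and show that
$H_{1+\gamma}$ cannot be enlarged.\medskip

We end this section with notation and the classical facts that we use. The norm
and inner product of $H$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. We
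write $|\cdot|_{L^m}$ for the norm of $L^m(\mathcal O)$ and $\|\cdot\|_m$ for
that of $L^m(\Omega,\P)$. Constants $C$ may change from line to line and never
depend on $h$ or $\varphi$. Let $(e_j)$ be an orthonormal basis with
$Ae_j=-\alpha_je_j$, $0<\alpha_1\le\alpha_2\le\cdots$. Since $1+\gamma>n/2$, we
have the Sobolev inequality
\begin{equation}\label{sob}
|x|_{L^\infty}\le\kappa\,|x|_{1+\gamma}.
\end{equation}

{\it Monotone equations} (see \cite[Chapters 2 and 3]{Li69}). Set
$Q_T=(0,T)\times\mathcal O$ and $\mathcal V_T=L^2(0,T;H_1)\cap L^{N+1}(Q_T)$.
Let $x\in H$, $a\in L^{N+1}(Q_T)$, $b\in L^2(0,T;H_{-1})$, and let $c\ge0$ be
continuous on $[0,T]$. The map $y\mapsto-Ay-p(y+a)+cy$ is monotone, bounded,
continuous and coercive from $\mathcal V_T$ to $\mathcal V_T'$, and the problem
\begin{equation}\label{mono}
y'=Ay+p(y+a)-c(t)y+b,\qquad y(0)=x,
\end{equation}
has a unique solution $y\in\mathcal V_T$. It belongs to $C([0,T];H)$, where it
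depends continuously on $(x,a,b)$. In particular, adapted data give an adapted
solution. Energy estimates are justified by the identities
$\frac d{dt}|\eta|^2=2\langle\eta',\eta\rangle$ and
$\frac d{dt}|\eta^+|^2=2\langle\eta',\eta^+\rangle$, which hold for
$\eta\in\mathcal V_T$ with $\eta'\in\mathcal V_T'$.

As usual, the solution of \eqref{spde} is $X=W_A+y$, where
\[
W_A(t)=\int_0^te^{(t-s)A}(-A)^{-\gamma/2}dW(s)
\]
and $y$ solves \eqref{mono} with $x=X(0)$, $a=W_A$ and $b=c=0$.\medskip

{\it Girsanov's theorem} (see \cite[Section 10.2]{DaZa14}). Let $v$ be a
predictable $H$-valued process with $\int_0^1|v|^2dt$ bounded by a constant,
and set
\[
R=\exp\Big(-\int_0^1\langle v,dW\rangle-\frac12\int_0^1|v|^2dt\Big).
\]
Then $\E[R\,|\,\mathcal F_0]=1$, and $W+\int_0^\cdot v\,dt$ is a cylindrical
$(\mathcal F_t)$-Wiener process on $[0,1]$ under the probability $R\,\P$.

\section{Estimates of the solution and of the force}

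From now on $X$ is a stationary solution of \eqref{spde}, so that $X(t)$ has
law $\nu$ for all $t\ge0$. The first lemma is standard, compare
\cite[Chapter 4]{Da04}. We include a proof for completeness.

\begin{Lemma}\label{moments}
For every $m\ge2$ we have $\int_H|x|_{L^m}^m\,\nu(dx)<\infty$.
\end{Lemma}

\begin{proof}
Applying \eqref{sob} to $x=\sum_{j\le J}\alpha_j^{-1-\gamma}e_j(\xi)e_j$ gives
$\sum_j\alpha_j^{-1-\gamma}e_j(\xi)^2\le\kappa^2$. So $W_A(t,\xi)$ is a centred
Gaussian variable with variance at most $\kappa^2/2$, and all moments of
$W_A(t,\xi)$ and of $\rho(t,\xi):=|p(W_A(t,\xi))|$ are bounded uniformly in
$(t,\xi)$.

Let $X_0=W_A+y$ be the solution of \eqref{spde} starting from $0$, and set
$\bar y(t)=\int_0^te^{(t-s)A}\rho(s)\,ds\ge0$. Where $y>\bar y$ we have
$p(y+W_A)\le p(W_A)\le\rho$. Testing the equation for $y-\bar y$ with
$(y-\bar y)^+$ therefore gives $y\le\bar y$. In the same way $-y\le\bar y$. By
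interpolation between $L^2$ and $L^\infty$, the norm of $e^{tA}$ on
$L^m(\mathcal O)$ is at most $e^{-2\alpha_1t/m}$. Hence $\bar y(t)$, and with
it $X_0(t)$, is bounded in $L^m(\Omega\times\mathcal O)$ uniformly in $t$.

By monotonicity $|X(t)-X_0(t)|\le e^{-\alpha_1t}|X(0)|$, so the law of $X_0(t)$
converges weakly to $\nu$. The lemma follows because $|\cdot|_{L^m}^m$ is lower
semicontinuous on $H$.
\end{proof}

Fix $h\in H_{1+\gamma}$ with $|h|_{1+\gamma}\le1$, and join $0$ to $h$ by the
path
\begin{equation}\label{u}
u(t)=t\,e^{(1-t)A}h,\qquad t\in[0,1].
\end{equation}
It lies in $L^2(0,1;H_1)$, and $|u(t)|_{L^\infty}\le\kappa|h|_{1+\gamma}$ by
\eqref{sob}. Let $w$ be the solution on $[0,1)$ of
\begin{equation}\label{w}
w'=Aw+p(X+u+w)-p(X)-\frac{w}{1-t},\qquad w(0)=0.
\end{equation}
On each $[0,T]$ with $T<1$ this is \eqref{mono} with $a=X+u$, $b=-p(X)$ and
$c(t)=1/(1-t)$. These data are almost surely admissible by Lemma \ref{moments},
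so $w$ is well defined and adapted. Define the force $f$ and its cost $S$ by
\[
f=u'-Au-\frac{w}{1-t},\qquad S=\int_0^1|f(t)|_\gamma^2\,dt.
\]
By construction, $Y:=X+u+w$ satisfies on $[0,1)$
\begin{equation}\label{Y}
dY=[AY+p(Y)+f]\,dt+(-A)^{-\gamma/2}dW,\qquad Y(0)=X(0).
\end{equation}

\begin{Lemma}\label{control}
Almost surely $|w(t)|\to0$ as $t\to1$, so that $Y$ extends continuously with
$Y(1)=X(1)+h$. Moreover, for every $m\ge1$,
\begin{equation}\label{cost}
\|S\|_m\le C_m\,|h|_{1+\gamma}^2.
\end{equation}
\end{Lemma}

\begin{proof}
Write $s=1-t$ and set
\[
z=w/s,\qquad g=p(X+u)-p(X),\qquad \theta=\max(\gamma,0)\in[0,1).
\]

{\it Step 1. The energy estimate.} In terms of $z$, equation \eqref{w} reads
\[
s\,(z'-Az)=[p(X+u+sz)-p(X+u)]+g,\qquad z(0)=0.
\]
Take the inner product with $2s^{-\theta}z$. The term in square brackets gives
a nonpositive contribution because $p$ is decreasing. Hence
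\begin{align*}
\frac d{dt}\big(s^{1-\theta}|z|^2\big)+(1-\theta)s^{-\theta}|z|^2
&+2s^{1-\theta}|z|_1^2\le2s^{-\theta}|g|\,|z|\\
&\le\frac{1-\theta}2\,s^{-\theta}|z|^2+\frac2{1-\theta}\,s^{-\theta}|g|^2.
\end{align*}
Since $(s\alpha_j)^\theta\le1+s\alpha_j$, we have
$|z|_\theta^2\le s^{-\theta}|z|^2+s^{1-\theta}|z|_1^2$. Integrating, we obtain
for all $T<1$
\begin{equation}\label{energy}
(1-T)^{1-\theta}|z(T)|^2+\frac{1-\theta}2\int_0^T|z|_\theta^2\,dt\le
\Gamma:=\frac2{1-\theta}\int_0^1\frac{|g(t)|^2}{(1-t)^\theta}\,dt.
\end{equation}

{\it Step 2. Conclusion.} Since
$|u(t)|_{L^\infty}\le\kappa|h|_{1+\gamma}\le\kappa$, the mean value theorem
gives
\[
|g(t)|^2\le C\,|h|_{1+\gamma}^2\,\big(1+|X(t)|_{L^{2N}}^{2N}\big).
\]
As $\theta<1$, Minkowski's inequality and Lemma \ref{moments} yield
$\|\Gamma\|_m\le C_m|h|_{1+\gamma}^2$. In particular $\Gamma<\infty$ almost
surely, and by \eqref{energy}
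\[
|w(t)|^2\le(1-t)^{1+\theta}\,\Gamma\to0,\qquad
\int_0^1|z|_\gamma^2\,dt\le C\,\Gamma.
\]
Finally $u'-Au=(I-2tA)e^{(1-t)A}h$, so that
\[
\int_0^1|u'-Au|_\gamma^2\,dt\le
\sum_j\frac{(1+2\alpha_j)^2}{2\alpha_j}\,\alpha_j^\gamma\,\langle h,e_j\rangle^2
\le C\,|h|_{1+\gamma}^2.
\]
Since $f=u'-Au-z$, this proves \eqref{cost}.
\end{proof}

\section{The integral inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $|h|_{1+\gamma}\le1$, and keep the notation of Section 2.\medskip

{\it Step 1. Change of measure.} We switch the force off when its cost reaches
$1$. Set
\[
v(t)=(-A)^{\gamma/2}f(t)\,{\bf 1}_{\{\int_0^t|f(r)|_\gamma^2dr<1\}},\qquad
\sigma=\int_0^1|v|^2dt=\min(S,1),
\]
\[
M=-\int_0^1\langle v,dW\rangle,\qquad R=e^{M-\sigma/2},\qquad
\widetilde W=W+\int_0^\cdot v\,dt.
\]
Under $R\,\P$ the process $\widetilde W$ is a cylindrical Wiener process and
$X(0)$ still has law $\nu$. Let $\widetilde X$ be the solution of \eqref{spde}
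driven by $\widetilde W$ and starting from $X(0)$. By the invariance of $\nu$,
\begin{equation}\label{inv}
\int_H\varphi\,d\nu=\E\big[R\,\varphi(\widetilde X(1))\big].
\end{equation}
On $\{S<1\}$ the force is never switched off, so \eqref{Y} is the equation of
$\widetilde X$. By uniqueness for \eqref{mono}, $\widetilde X=Y$ on this event.
(The uniqueness class does not change with the noise: the difference
$\widetilde W_A-W_A=\int_0^\cdot e^{(\cdot-r)A}(-A)^{-\gamma/2}v(r)\,dr$ lies
in $C([0,1];H_{1+\gamma})\cap L^2(0,1;H_{2+\gamma})\subset\mathcal V_1$.)
Lemma \ref{control} now gives
\begin{equation}\label{hit}
\widetilde X(1)=X(1)+h\quad\text{on }\{S<1\}.
\end{equation}

{\it Step 2. The density is close to $1$.} Let $m\ge1$. Since $\sigma\le1$,
\[
\E R^m\le e^{m^2/2}\,\E\,e^{mM-m^2\sigma/2}=e^{m^2/2}.
\]
Moreover $|R-1|\le(1+R)|\log R|\le(1+R)(|M|+\sqrt\sigma)$. By the inequalities
of H\"older and Burkholder and by \eqref{cost},
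\begin{equation}\label{R}
\|R-1\|_m\le C_m\|\sqrt\sigma\|_{2m}\le C_m|h|_{1+\gamma}.
\end{equation}

{\it Step 3. Conclusion.} By \eqref{inv},
\begin{align*}
\int_H[\varphi(x+h)-\varphi(x)]\,\nu(dx)
={}&\E\big[(1-R)\,\varphi(X(1)+h)\big]\\
&+\E\big[R\,\big(\varphi(X(1)+h)-\varphi(\widetilde X(1))\big)\big].
\end{align*}
We estimate the first term by H\"older's inequality and \eqref{R} with
$m=q/(q-1)$. By \eqref{hit}, the modulus of the second is at most
\[
2\sup|\varphi|\;\E\big[R\,{\bf 1}_{\{S\ge1\}}\big]
\le2\sup|\varphi|\;\|R\|_2\,\|S\|_2.
\]
Using \eqref{cost} once more, we find
\begin{align*}
\left|\int_H[\varphi(x+h)-\varphi(x)]\,\nu(dx)\right|
\le{}&C_q\,\|\varphi(\cdot+h)\|_{L^q(H,\nu)}\,|h|_{1+\gamma}\\
&+C\sup|\varphi|\;|h|_{1+\gamma}^2.
\end{align*}
Now let $h\in H_{1+\gamma}$ be arbitrary. Apply this inequality to $\epsilon h$
with $\epsilon>0$ small, divide by $\epsilon$ and let $\epsilon\to0$. Since
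$\varphi\in C^1_b(H)$, dominated convergence gives \eqref{new}.
\end{proof}

\subsection{A consequence and a converse of Theorem \ref{main}}

\begin{Corollary}\label{ibp}
For every $h\in H_{1+\gamma}$ there is a function $v_h$ such that
\[
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,v_h\,d\nu,
\qquad\varphi\in C^1_b(H),
\]
and $\|v_h\|_{L^{q/(q-1)}(H,\nu)}\le C_q|h|_{1+\gamma}$ for all
$q\in(1,\infty)$. Thus the integral in \eqref{new} has a unique continuous
extension to $\varphi\in L^q(H,\nu)$, which satisfies the same bound.
\end{Corollary}

\begin{proof}
The space $C^1_b(H)$ is dense in $L^q(H,\nu)$, so \eqref{new} and duality give
$v_h$ for each $q$. It does not depend on $q$, because a finite signed measure
on $H$ is determined by the integrals of functions in $C^1_b(H)$.
\end{proof}

The next result shows that no other direction is admissible.

\begin{Proposition}\label{sharp}
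Let $h\in H$, $q\in(1,\infty)$ and $K>0$. If
\[
\left|\int_H\langle D\varphi,h\rangle\,d\nu\right|\le
K\|\varphi\|_{L^q(H,\nu)}\quad\text{for all }\varphi\in C^1_b(H),
\]
then $h\in H_{1+\gamma}$ and $|h|_{1+\gamma}\le C_qK$.
\end{Proposition}

\begin{proof}
Let $k$ be a finite linear combination of the $e_j$. Taking
$\varphi(x)=\epsilon^{-1}\sin(\epsilon\langle x,k\rangle)$ and letting
$\epsilon\to0$, we get $|\langle h,k\rangle|\le K\|\langle X(1),k\rangle\|_q$.
On the other hand,
\[
\langle X(1),k\rangle=\langle X(0),e^Ak\rangle
+\int_0^1\langle p(X(t)),e^{(1-t)A}k\rangle\,dt+\langle W_A(1),k\rangle.
\]
The last term is a centred Gaussian variable with variance at most
$\frac12|k|_{-1-\gamma}^2$. For the other two we use Lemma \ref{moments} and
the bound $|e^{sA}k|\le s^{-(1+\gamma)/2}|k|_{-1-\gamma}$, which is integrable
at $s=0$ because $\gamma<1$. Therefore
$|\langle h,k\rangle|\le C_qK|k|_{-1-\gamma}$, and the claim follows by
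duality.
\end{proof}

\end{document}
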